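# Vacuum Phase Transitions and the Largest Entropy of an Open Universe

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the value of $aT$ ($a$ is the curvature radius, $T$ the temperature) left by a Coleman–Weinberg phase transition in an open Universe. The calculation is to leading order at weak coupling and does not assume slow expansion. The constant in the law $aT=\exp(\mathrm{const}/\alpha_g)$ is found in closed form and is smaller than the earlier estimate, because rare early bubbles complete the transition. The factors produced by successive transitions do not simply multiply. A sequence of $n$ transitions with mass scales not below $M$ raises $aT$ from order one to at most $(m_{pl}/M)^{(n+1)/2}$, and this exponent is sharp.

**Introduction**

Lapchinsky, Rubakov and Veryaskin [1] proposed that the large entropy of the Universe comes from first order transitions in theories with radiative symmetry breaking [2]. They placed the transition where the running scalar coupling becomes strong and obtained $aT=\exp(c_0/\alpha_g)$, which they called a crude estimate. For several transitions they multiplied such factors. They had to assume that the vacuum energy does not affect the expansion.

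Supercooling in these theories was also studied in [3, 4]. Model-independent treatments are now available [5, 6], including the effect of de Sitter curvature [7]. These works neglect the curvature of space, which amounts to $aT=\infty$. At leading order they allow a thermally nucleated transition to multiply $aT$ by at most $(m_{pl}/M)^{1/2}$.

Here we treat finite $aT$ and the vacuum energy together. The main results are Eqs. (15), (17), (18) and (20). They contain the flat space answer as one of three regimes, and they show that the first transition in an open Universe can produce the square of the flat space bound.

---

The product $aT$ measures the entropy within a curvature radius and is constant in adiabatic expansion. Today

$$aT\gtrsim 10^{29}. \tag{1}$$

We ask how much of this number first order transitions can produce if $aT$ was initially of order one.

Let the spatial sections be the hyperbolic space $H^3$, and let $M$ be the vector boson mass in the broken phase. The false vacuum has energy density $V_0\sim M^4$, and we put $H_V^2=V_0/3m_{pl}^2$, with $m_{pl}=2.4\times10^{18}$ GeV. Before the transition we use the variables

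$$s=aT\ge1,\qquad \sigma=\ln s,\qquad X=\ln\frac MT,\qquad \ell=\ln\frac M{H_V}=\ln\frac{m_{pl}}M+O(1). \tag{2}$$

The value of $\ln(aT)$ after the transition is denoted by $\sigma'$.

We take the model of [1]: an SU($N$) theory with one fundamental scalar multiplet, no tree level mass and negligible Yukawa couplings. The one-loop coefficient $b_0=11N/3-1/6-(\text{fermions})$ is positive, and $\alpha_g=g^2(M)/4\pi$. For $X\gg1$ the potential near the origin is $\frac12m^2\phi^2-\frac14\lambda\phi^4$. The couplings run according to [8]

$$16\pi^2\frac{d\lambda}{dX}=A\lambda^2+Bg^2\lambda+Cg^4,\qquad 16\pi^2\frac{dg^2}{dX}=2b_0g^4,\qquad \lambda(0)=0, \tag{3}$$

$$A=4(N+4),\qquad B=\frac{6(N^2-1)}N,\qquad C=\frac{3(N-1)(N^2+2N-2)}{4N^2}.$$

The thermal mass is $m=O(gT)$. Up to curvature corrections, which vanish as $s\to\infty$,

$$m^2=g^2T^2\Big[\kappa^2-\frac{N+1}6\,y\Big],\qquad \kappa^2=\frac{N^2-1}{8N},\qquad y=\frac\lambda{g^2}. \tag{4}$$

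We work in the limit $\alpha_g\to0$, $\ell\to\infty$, under the usual assumptions of nucleation theory:

a) Bubbles appear independently at the rate $\Gamma=T^4e^{-S}$ per unit volume, where $S$ is the least action of a Euclidean bounce [9]. There is no nucleation above $T\sim M$, and $S$ decreases with $X$. Powers of $\alpha_g$ in the prefactor do not matter at our accuracy. Neither do loop corrections to $S$, whose relative size is $O(X^{-1/2})$ [5, 6].

b) Bubble walls move at the speed of light. The vacuum energy that drives them exceeds the plasma energy by a factor of order $e^{4X}$.

c) The released energy promptly becomes radiation with temperature of order $M$, and on average the Universe is again a Friedmann one. A transition at $X=X_*$ then gives $\sigma'=\sigma+X_*+O(1)$, as in [1].

We first find the bounce. The scalar curvature of space-time is $12H_V^2$. A non-conformal coupling to it is therefore negligible for $X<\ell-O(\ln\alpha_g^{-1})$. A Weyl transformation maps the problem to a static $H^3$ of unit radius at temperature $s$. After rescaling the field by $\sqrt\lambda$, the action is

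$$\lambda S=\frac12Q(\phi)-\frac14\int\phi^4,\qquad Q(\phi)=\int\big[(\partial_\tau\phi)^2+|\nabla\phi|^2+(\mu^2-1)\phi^2\big], \tag{5}$$

where $\mu=ma$ and $\tau$ has period $\beta=1/s$. Every solution has $Q=\int\phi^4$. Hence $\lambda S\ge W$, where

$$W=\inf_\phi\frac{Q(\phi)^2}{4\int\phi^4},$$

and a minimizer, suitably normalized, is a solution with $\lambda S=W$. Gauge fields cannot lower this bound, since their action is positive and $|D\phi|\ge\big|\nabla|\phi|\big|$. Let $\beta F(\mu)$ be the same infimum over $\tau$-independent fields. We prove the following statement.

*If $\beta F(\mu)<16\pi^2/27$, then $W=\beta F(\mu)$. The function $F$ is continuous and non-decreasing, and*

$$F(0)=\frac{4\pi}3,\qquad F(\mu)\ge c_3\mu,\qquad \lim_{\mu\to\infty}\frac{F(\mu)}\mu=c_3, \tag{6}$$

*where $c_3=18.897\ldots$ is the flat space constant [6].*

In half-space coordinates the metric is $z^{-2}(dz^2+z^2d\tau^2+d\mathbf x^2)$. It is conformally flat, with $\tau$ as a polar angle. The sharp Sobolev inequality in $R^4$ [10], applied to $\phi/z$, gives

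$$Q(\phi)\ge Y\|\phi\|_4^2,\qquad Y^2=\frac{32\pi^2}3. \tag{7}$$

This holds for $\beta=2\pi$, and also for any field on a $\tau$-interval of length at most $2\pi$ that vanishes at its ends. Note that $Y^2/4$ is the action of the Fubini instanton [11].

Applied to static fields with $\beta=2\pi$, Eq. (7) gives $F\ge4\pi/3$. By symmetric rearrangement it suffices to consider radial fields $\phi=u(r)/\sinh r$, so that

$$F(\mu)=\pi\inf_{u(0)=0}\frac{\big[\int_0^\infty(u'^2+\mu^2u^2)\,dr\big]^2}{\int_0^\infty u^4\sinh^{-2}r\,dr}. \tag{8}$$

For $\mu=0$ the value $4\pi/3$ is attained at $u=\tanh r$. Replacing $\sinh r$ by $r$ turns (8) into the flat problem, whose value is $c_3\mu$, so $F\ge c_3\mu$. Flat trial functions concentrated at $r\sim1/\mu$ give the limit in (6). Finally, $\sqrt F$ is an infimum of increasing affine functions of $\mu^2$, so it is non-decreasing and continuous for $\mu\ge0$. The same is true of $\sqrt W$. It is therefore enough to prove $W=\beta F$ for $\mu>0$. The hypothesis implies $\beta<2\pi$.

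Let $\phi\ge0$ be a solution of finite action. Fix $\tau_0$, and for $0<\tau<\beta/2$ put $\phi_\pm(\tau)=\phi(\tau_0\pm\tau)$. The difference $\psi=\phi_+-\phi_-$ vanishes at both ends of this interval. Subtracting the two field equations and using (7), we find

$$Y\|\psi\|_4^2\le Q(\psi)=\int(\phi_+^2+\phi_+\phi_-+\phi_-^2)\psi^2\le\frac32\Big(2\int\phi^4\Big)^{1/2}\|\psi\|_4^2. \tag{9}$$

The last integral is over the whole period and equals $4\lambda S$. Thus $\psi=0$ unless $\lambda S\ge Y^2/18=16\pi^2/27$. A solution with smaller action is even about every $\tau_0$, and so it is static.

It remains to show that $W$ is attained. We use the concentration argument of [10, 12]. Since $-\Delta\ge1$ on $H^3$, the form $Q$ with $\mu>0$ is equivalent to the squared $H^1$ norm. Take a minimizing sequence $\phi_j\ge0$ with $\|\phi_j\|_4=1$, and suppose that all its translates tend weakly to zero. Then $\|\phi_j\|_3\to0$ by Lions' lemma [12].

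Put $v_j=\max(\phi_j-\epsilon,0)$. Both $\int v_j$ and $\int v_j^2$ tend to zero, and $\|v_j\|_4\ge1-O(\sqrt\epsilon)$. Choose a smooth partition $\chi_1^2+\chi_2^2=1$ of the $\tau$-circle, supported on two arcs, and apply (7) to each $\chi_iv_j$. This gives

$$Q(\phi_j)\ge Q(v_j)-2\epsilon\int v_j\ge Y\|v_j\|_4^2-o(1).$$

Letting $\epsilon\to0$ we get $W\ge Y^2/4$, which contradicts $W\le\beta F<Y^2/18$.

Hence, after translations, a subsequence has a weak limit with $\int\phi^4=p>0$. The Brezis–Lieb lemma [12] gives $1\ge\sqrt p+\sqrt{1-p}$, so $p=1$ and the limit is a minimizer. By (9) it is static, and the statement is proved.

At weak coupling the hypothesis always holds. For fixed $s\ge1$ we have $\beta F\to4\pi/3s<16\pi^2/27$, while for $s\to\infty$ we have $\beta F=O(1/s+g)\to0$. Therefore

$$S(X)=\frac{F(ma)}{s\,\lambda(X)}. \tag{10}$$

We now find the moment of the transition. Put $X_0=\ell-\sigma$. The Friedmann equation reads

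$$(aH)^2=1+e^{2(X-X_0)}\big(1+ke^{-4X}\big),$$

where $k=O(1)$ accounts for radiation. Curvature dominates for $0<X<X_0$, and vacuum energy dominates later. A point remains in the false vacuum if no bubble has appeared in its past light cone [13]. The probability of this is $e^{-I}$, where

$$I(X)=\int^X\frac{dX'}{aH}\;s^4e^{-S(X')}\;\pi(\sinh2\chi-2\chi),\qquad \chi=\int_{X'}^X\frac{dX''}{aH}. \tag{11}$$

The last factor in $I$ is the volume of a ball of radius $\chi$ in $H^3$. We say that the transition takes place if $I$ becomes large while $T\gg H_V$, and we define $X_*$ by $I=1$.

Up to bounded factors, $aH=\max(1,e^{X-X_0})$, and the volume of the ball is $\chi^3$ for $\chi\lesssim1$ and $e^{2\chi}$ for $\chi\gtrsim1$. For $X'\le X_0$ we have $\chi=\min(X,X_0)-X'+O(1)$. For $X'\ge X_0$ we have $\chi\lesssim e^{X_0-X'}$, and the two sides are comparable once $X\ge X'+1$. So the integrand of (11) is at most of order $e^L$, and is of this order for $X'\le X-1$, where

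$$L=\begin{cases}4\sigma-S(X')+2[\min(X,X_0)-X'], & X'\le X_0,\\[2pt] 4(\ell-X')-S(X'), & X'\ge X_0.\end{cases} \tag{12}$$

To leading order $\ln I=\max_{X'\le X}L$, and the transition occurs when this maximum crosses zero. By the first line of (12), $X_*$ equals

$$X_c=\min_{X'}\Big\{X'+\max\big[0,\tfrac12S(X')-2\sigma\big]\Big\} \tag{13}$$

whenever $X_c<X_0$. If $X_c>X_0$, the first line stays negative forever, and only the second can produce a transition. Here and below, strict inequalities are understood to hold with a fixed relative margin.

Consider first fixed $s$, the case of [1]. Then $\sigma$ is negligible, $\mu\to0$ and $S=4\pi/3s\lambda$. With $dt=g^2dX/16\pi^2$, Eqs. (3) give

$$\alpha_gX=\frac{2\pi}{b_0}\big(1-e^{-2b_0t}\big),\qquad t(y)=\int_0^y\frac{dy'}{Ay'^2+(B-2b_0)y'+C}.$$

The denominator is positive, because $2b_0-B<4N/3+3<3N<2\sqrt{AC}$. The constant of [1] corresponds to the pole $y=\infty$:

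$$c_0=\frac{2\pi}{b_0}\big(1-e^{-2b_0t(\infty)}\big).$$

Eq. (13) tells us instead to minimize

$$\alpha_g\Big(X+\frac S2\Big)=\frac{2\pi}{b_0}\big(1-e^{-2b_0t}\big)+\frac{e^{-2b_0t}}{6sy}. \tag{14}$$

The $t$-derivative of (14) is $e^{-2b_0t}\,[\,4\pi-(A+B/y+C/y^2)/6s\,]$. For $s>(N+4)/6\pi$ it changes sign exactly once, from negative to positive, at the positive root $y_*$ of

$$A+\frac B{y_*}+\frac C{y_*^2}=24\pi s.$$

We obtain the first result.

*Let $s$ be fixed and larger than a threshold $s_0(N,b_0)$. The transition takes place if $c(s)/\alpha_g<\ell$ and does not if $c(s)/\alpha_g>\ell$. In the first case*

$$aT=\exp\frac{c(s)+o(1)}{\alpha_g},\qquad c(s)=\frac{2\pi}{b_0}\Big[1-e^{-2b_0t(y_*)}\Big(1-\frac{b_0}{12\pi sy_*}\Big)\Big]. \tag{15}$$

Since (14) tends to $c_0$ at the pole and is increasing there, $c(s)<c_0$. For large $s$,

$$c(s)\simeq\Big(\frac{8\pi}{3Cs}\Big)^{1/2}.$$

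The threshold $s_0$ ensures that the symmetric phase stays metastable up to $X_*$. It exists because $c(s)\to0$: for large $s$, $y$ is small for all $X\le X_*$, and (4) is positive. For SU(5) with three generations, $b_0=85/6$, and the formulas give $c_0\approx0.43$ and $c(10)\approx0.30$.

Now let $s\to\infty$ at any rate. The relevant values of $X$ are much smaller than $1/\alpha_g$, so $\lambda=C\alpha_g^2X$ and $m=\kappa gT$. Eq. (10) becomes

$$S=\frac DX,\qquad D=\frac{F(\kappa gs)}{C\alpha_g^2\,s}. \tag{16}$$

This is consistent, since the natural scale of $X$ is $\sqrt D$ and $\alpha_g\sqrt D\to0$. For $gs\ll1$ we have $D=4\pi/3Cs\alpha_g^2$. For $gs\gg1$ we have $D=c_3\kappa g/C\alpha_g^2\propto\alpha_g^{-3/2}$.

The minimum in (13) lies at $X'=\sqrt{D/2}$ if $\sigma\le\sqrt{D/8}$, and at $X'=D/4\sigma$ otherwise. This settles the case $X_c<X_0$, that is, $\sigma+X_c<\ell$.

In the opposite case we need the second line of (12). It is positive only if $\ell>\sqrt D$, and then only between

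$$X_\pm=\tfrac12\big(\ell\pm\sqrt{\ell^2-D}\big).$$

The point $X_0$ lies outside $[X_-,X_+]$, because the two lines of (12) agree at $X'=X_0$ and the first is negative. If $X_0>X_+$ there is no transition. If $X_0<X_-$ it occurs at $X_-$. Since $\ell/2$ lies between the roots, the latter happens precisely when $\sigma>\ell/2$. This gives the second result.

*For $s\to\infty$, up to errors $o(\sqrt D)$,*

$$\sigma'=\begin{cases}\sqrt{2D}-\sigma, & \sigma\le\sqrt{D/8},\\[2pt] \sigma+D/4\sigma, & \sigma\ge\sqrt{D/8},\end{cases} \tag{17}$$

*provided that this value is less than $\ell$. If it exceeds $\ell$, then*

$$\sigma'=\sigma+\tfrac12\big(\ell-\sqrt{\ell^2-D}\big)\qquad\text{for }\ \ell>\sqrt D\ \text{ and }\ \sigma>\ell/2, \tag{18}$$

*and there is no transition for $\ell<\sqrt D$ or $\sigma<\ell/2$.*

For $gs\ll1$ the first line of (17) joins smoothly onto (15). For $gs\gg1$ it replaces the law $\exp(\mathrm{const}/\alpha_g)$ by $\exp(\mathrm{const}/\alpha_g^{3/4})$. In this regime a larger initial entropy leads to a smaller final one.

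We turn to a hierarchy $M_1\gg M_2\gg\dots\gg M_n$. As in [1], the transitions occur in this order. Each one reheats the later sectors into their symmetric phases. The output of one transition is then the input $\sigma$ of the next, and (17) shows that the product rule of [1] fails. If all gauge couplings are of order $\alpha_g$, the first factor is $\exp(\mathrm{const}/\alpha_g)$, but every later one is at most $\exp O(\alpha_g^{-3/4})$.

The largest possible output follows from the inequality

$$\sigma'\le\max\big(\ell,\ \sigma+\ell/2\big)+o(\ell). \tag{19}$$

If $\sigma=o(\ell)$, this holds simply because $X_*<\ell$. Otherwise $s\to\infty$. There is then no transition for $\sqrt D\gg\ell$, and for $\sqrt D=O(\ell)$ the bound follows from (17) and (18). It also holds on the borders between the regimes. Once $X$ exceeds both $X_0$ and $\ell/2$, old bubbles have stopped growing in comoving size and $L$ is negative or decreasing, so $I$ no longer grows appreciably.

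Iterating (19) gives the upper bound in the third result.

*Starting from $aT$ of order one, $n$ weakly coupled transitions with $M_k\ge M$ produce*

$$aT\le\Big(\frac{m_{pl}}M\Big)^{\frac{n+1}2+o(1)}, \tag{20}$$

*and the exponent $(n+1)/2$ cannot be lowered.*

To prove sharpness, take $n$ copies of the model in thermal contact. Fix a small $\delta>0$ and choose the scales so that $\ell_k=(1+\delta)^{k-1}\ell_1$. Take the initial $s$ fixed and large, and choose the couplings so that

$$\frac{c(s)}{\alpha_1}=(1-\delta)\ell_1,\qquad D_k\equiv\frac{c_3\kappa g_k}{C\alpha_k^2}=(1-\delta^2)\ell_k^2\quad(k\ge2).$$

All the products $\alpha_k\ell_n$ are then small, so no coupling becomes strong during supercooling.

By (15), the first transition gives $\sigma_1=(1-\delta)\ell_1$. At stage $k\ge2$ we have $X_\pm=(1\pm\delta)\ell_k/2$, and $\sigma_{k-1}>X_+$ for small $\delta$. Hence $\sigma_{k-1}+D_k/4\sigma_{k-1}>\ell_k$, and (18) applies. It gives $\sigma_k=\sigma_{k-1}+(1-\delta)\ell_k/2$.

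We must check that a later sector $j>k$ does not decay during stage $k$. For that sector, $\ell$ in (12) is replaced by

$$\tilde\ell=\ln\frac{M_j}{H_{V,k}}\simeq2\ell_k-\ell_j\le\frac{1-\delta}{1+\delta}\,\ell_j<\sqrt{D_j}.$$

Both lines of (12) are bounded by $4(\tilde\ell-X')-S$. Moreover $S\ge D_j/X'$ for every $s$, because $F\ge c_3\mu$. Thus $L\le4(\tilde\ell-\sqrt{D_j})<0$, as required. As $\delta\to0$ we get $\sigma_n/\ell_n\to(n+1)/2$, which proves sharpness.

For $M=1$ TeV the right side of (20) is about $10^{23}$ for $n=2$ and $6\times10^{30}$ for $n=3$. At leading order, three transitions near this scale can therefore account for (1), while two cannot. The flat space bound alone would require four.

We close with some comments.

1) In the regime of (15) and of the first line of (17), the bubbles that fill space appear long before $X_*$, when the nucleation rate is exponentially small. They dominate because volume in $H^3$ grows exponentially with radius. Near $X_*$ the volume factor in (11) is $\frac\pi2e^{2(X-X')}$, so the false vacuum fraction is
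$$e^{-I}=\exp\big[-(a/a_*)^2\big],$$
whatever the prefactor of $\Gamma$. The transition lasts about one Hubble time. This differs from the rapid boiling proposed in [1].

2) We have not computed $s_0$, which requires the one-loop mass on $H^3$ at finite $s$. For $\max[1,(N+4)/6\pi]<s\le s_0$ the barrier may disappear before $X_*$, and (15) is then only an upper bound. The bound (20) does not depend on this point.

3) The results concern bubble nucleation at $T\gg H_V$. If the false vacuum survives until $T\sim H_V$, the coupling to curvature matters, and Hawking–Moss decay or slow roll may follow [7, 14]. Eq. (20) does not restrict these processes, or transitions triggered by strong interactions [3].

4) For realistic $\ell\approx35$ the terms of relative order $X^{-1/2}$ are appreciable [5], so the numbers quoted for 1 TeV are only indicative. Eqs. (11)–(13) can be used with a more accurate $S(X)$. Transitions near the bound (20) are slow and leave large inhomogeneities, and we do not claim that they give a viable cosmology.

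Several ingredients are known. Eq. (18) is the leading-order flat space result of [5, 6]. The restriction $aT\lesssim m_{pl}/M$ under slow expansion is implicit in Eq. (9) of [1], and repeated short periods of inflation were considered in [15]. The massless case of (10) also follows from Mondello's calculation of Yamabe constants [16]. Spatial symmetry of thermal bounces is treated in [17], and the independence of ground states of a compact coordinate, for subcritical equations, in [18]. The proof above gives an explicit condition for the critical massive equation; in flat space it applies unchanged and shows that the static bounce has least action for $m/T<0.309$. The geometry of comment 1 is related to the ideal Poisson–Voronoi tessellations of [19].

**References**

[1] V. G. Lapchinsky, V. A. Rubakov and A. V. Veryaskin, *Vacuum Phase Transitions and the Temperature of the Universe*, INR preprint (1982), posted on arXiv in July 2025.

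[2] S. Coleman and E. Weinberg, Phys. Rev. D7 (1973) 1888.

[3] E. Witten, Nucl. Phys. B177 (1981) 477.

[4] A. H. Guth and E. J. Weinberg, Phys. Rev. Lett. 45 (1980) 1131; M. Sher, Phys. Rev. D24 (1981) 1699.

[5] N. Levi, T. Opferkuch and D. Redigolo, arXiv:2212.08085.

[6] A. Salvio, arXiv:2302.10212.

[7] F. Cutrona and A. Salvio, arXiv:2610.40775.

[8] T. P. Cheng, E. Eichten and L.-F. Li, Phys. Rev. D9 (1974) 2259.

[9] S. Coleman, Phys. Rev. D15 (1977) 2929; A. D. Linde, Nucl. Phys. B216 (1983) 421.

[10] T. Aubin, J. Diff. Geom. 11 (1976) 573; G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.

[11] S. Fubini, Nuovo Cim. A34 (1976) 521.

[12] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 223; H. Brezis and E. Lieb, Proc. Amer. Math. Soc. 88 (1983) 486.

[13] A. H. Guth and S.-H. H. Tye, Phys. Rev. Lett. 44 (1980) 631; A. H. Guth and E. J. Weinberg, Nucl. Phys. B212 (1983) 321.

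[14] A. D. Linde, Phys. Lett. B108 (1982) 389; S. W. Hawking and I. G. Moss, Phys. Lett. B110 (1982) 35.

[15] D. H. Lyth and E. D. Stewart, Phys. Rev. D53 (1996) 1784.

[16] I. Mondello, arXiv:1411.7996.

[17] Y. Shoji and M. Yamaguchi, arXiv:2511.05950.

[18] S. Terracini, N. Tzvetkov and N. Visciglia, Anal. PDE 7 (2014) 73.

[19] M. D'Achille, N. Curien, N. Enriquez, R. Lyons and M. Ünel, arXiv:2303.16831.
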